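\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\dett}{{\det}_2}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Critical Reynolds number of MHD pipe flow]{The Critical Reynolds Number of Magnetohydrodynamic Pipe Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{MHD pipe flow, Hartmann layer, global stability, spectral instability}
\subjclass[2020]{76E25, 76W05, 35Q35}

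\begin{abstract}
We study inductionless flow in an insulating circular pipe under a strong transverse magnetic field, and prove that its critical Reynolds number is comparable to the Hartmann number $M$. When $\Rey/M$ is below an absolute constant, every Leray--Hopf solution converges exponentially to the laminar flow. When $\Rey/M$ is a large constant and $M$ is large, the laminar flow has an unstable eigenvalue with real part at least of order $M^2$. Stability follows from a weighted inequality that couples the viscous and the non-local Joule dissipation. Instability follows from a limit formula for a Fredholm determinant, whose limit is singular at a Tollmien--Schlichting frequency.
\end{abstract}

\maketitle

\section{Introduction and main results}

A liquid metal driven through a pipe stays laminar up to much higher speeds when a magnetic field is applied across the pipe. The magnetic Reynolds number of such a flow is small, and the standard model is the inductionless magnetohydrodynamic (MHD) system. Let $D$ be the unit disc in the $(y,z)$-plane, and let $\Omega=(\mathbb R/L\mathbb Z)\times D$ be a pipe of period $L$ along the $x$-axis. With the field along $e_z$, an insulating wall, and time measured in viscous units, the system is
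\begin{equation}\label{mhd}
\left\{
\begin{aligned}
&\partial_tu+\Rey\,u\cdot\nabla u+\nabla p-\Delta u=M^2j\times e_z+Me_x,\\
&j=u\times e_z-\nabla\Phi,\qquad \nabla\cdot u=\nabla\cdot j=0,\\
&u|_{\partial\Omega}=0,\qquad j\cdot n|_{\partial\Omega}=0.
\end{aligned}
\right.
\end{equation}
Here $u$ is the velocity, $j$ the current and $\Phi$ the electric potential. The parameters $\Rey$ and $M$ are the Reynolds and Hartmann numbers, and $Me_x$ is the driving pressure gradient.

The laminar flow is $u=U(y,z)e_x$. Write its current as $M^{-1}(0,\partial_zb,-\partial_yb)$ with $b|_{\partial D}=0$. The equations for $U\pm b$ then decouple \cite{Sh53}, and
\begin{equation}\label{laminar}
U(y,z)=\frac{V(y,z)+V(y,-z)}2,\qquad \Delta V+M\partial_zV=-M,\qquad V|_{\partial D}=0.
\end{equation}
As $M\to\infty$, $U$ tends to $\sqrt{1-y^2}$, so $\Rey$ is comparable to the Reynolds number based on the flow rate. The wall carries a Hartmann layer of thickness $1/(M|z|)$. This layer degenerates at the two points where the field is tangent to the wall \cite{Sh62,Ro}.

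The experiments of Hartmann and Lazarus \cite{HL} and Murgatroyd \cite{Mu} led to the proposal that transition is governed by the ratio $\Rey/M$. For the circular pipe this scaling has been disputed. The critical ratio measured by Gardner and Lykoudis \cite{GL} drifts with $\Rey$. Branover \cite{Br} proposed the parameter $M/\Rey^{a}$ with $a$ slightly below $1$, and Moriconi \cite{Mo}, who reviews the question, proposed to use the friction Reynolds number. It is therefore natural to ask how the stability threshold of \eqref{laminar} grows with $M$.

The flat Hartmann layer is well understood. Its linear and energy thresholds were computed in \cite{Lo,LA}. Desjardins, Dormy and Grenier \cite{DDG} proved nonlinear stability of flat Ekman--Hartmann layers at small layer Reynolds number. Grenier, Guo and Nguyen \cite{GGN} constructed Tollmien--Schlichting waves for shear layers, and Liu, Yang and Zhang \cite{LYZ} did so for two-dimensional MHD around the Hartmann layer.

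These results do not determine the threshold in a pipe, for two reasons. First, the parts of the wall that are parallel to the field can be much less stable than the Hartmann layer. For a rectangular duct, the side-layer model of Poth\'erat \cite{Po} has thresholds of order $M^{1/2}$; see also the computations in \cite{BBD}. Second, the linearized operator is not normal, and an unstable wave of a locally frozen profile need not give an eigenvalue. The field also destroys the rotational symmetry, so the eigenvalue problem does not reduce to an ordinary differential equation. Computations indicate that a transverse field can destabilize pipe flow \cite{VK}, while without a field, spectral stability at every Reynolds number has recently been announced \cite{HP}. We know of no earlier proof of either a lower or an upper bound of order $M$ for the threshold of \eqref{laminar}. Both bounds are proved here.

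\subsection{Notations}
\begin{enumerate}
\item We write $\norm{\cdot}$ for the $L^2$ norm of a function and for the operator norm on $L^2$. The real and imaginary parts are $\Re$ and $\Im$, and $\jap{\xi}=(1+|\xi|^2)^{1/2}$.
\item On $D$, $r$ is the distance to $\partial D$, and
\[
H=(1-y^2)^{1/2},\qquad H_*=(1-y^2+16M^{-2/3})^{1/2}.
\]
\item $S_p$ is the Schatten class. We use the following facts from \cite[Theorem 4.1 and Chapter 9]{Si}. On $\mathbb R^d$,
\begin{equation}\label{KSS}
\norm{f(X)g(-i\nabla)}_{S_4}\le C\norm f_{L^4}\norm g_{L^4}.
\end{equation}
The regularized determinant $\dett(1+T)$ is holomorphic in $T\in S_2$. It vanishes exactly when $1+T$ is not injective, and
\begin{equation}\label{det}
\begin{aligned}
&\log|\dett(1+T)|\le\tfrac12\norm T_{S_2}^2,\\
&\log\dett(1+T)=\sum_{n\ge2}\frac{(-1)^{n-1}}n\Tr T^n\quad\text{if }\norm T<1.
\end{aligned}
\end{equation}
\end{enumerate}

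\subsection{Main results}
Let $J(v)$ be the orthogonal projection of $v\times e_z$ onto the divergence-free fields tangent to $\partial\Omega$. The perturbation $v=u-Ue_x$ is divergence-free, vanishes on $\partial\Omega$, and satisfies
\begin{equation}\label{pert}
\partial_tv+\Rey\big(U\partial_xv+(v\cdot\nabla U)e_x+v\cdot\nabla v\big)+\nabla p-\Delta v=M^2J(v)\times e_z.
\end{equation}
Its dissipation is
\[
\mathcal D(v)=\norm{\nabla v}^2+M^2\norm{J(v)}^2.
\]
A Leray--Hopf solution is a weak solution of \eqref{pert} that lies in $L^\infty_tL^2\cap L^2_tH^1_0$ on bounded time intervals and satisfies
\begin{equation}\label{energy}
\tfrac12\norm{v(t)}^2+\int_s^t\mathcal D(v)\le\tfrac12\norm{v(s)}^2-\Rey\int_s^t\!\!\int_\Omega v_x\,v\cdot\nabla U
\end{equation}
for $s=0$ and almost every $s>0$, and all $t\ge s$. Here $v_x=v\cdot e_x$. Since $J$ is bounded on $L^2$, Leray's construction gives such a solution for every divergence-free $v_0\in L^2$ tangent to the wall.

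\begin{theorem}\label{thm:stab}
There is an absolute constant $c_0>0$ such that the following holds for all $L>0$, $M\ge125$ and $\Rey\le c_0M$. Every divergence-free $v\in H^1_0(\Omega)$ satisfies
\begin{equation}\label{production}
\Rey\int_\Omega|\nabla U||v|^2\le\tfrac12\mathcal D(v),
\end{equation}
and every Leray--Hopf solution of \eqref{pert} satisfies
\[
\forall\ t\ge0,\quad \norm{v(t)}\le e^{-Mt/6}\norm{v_0}.
\]
\end{theorem}

By the linearized system we mean \eqref{pert} without the term $v\cdot\nabla v$.

\begin{theorem}\label{thm:inst}
There are absolute constants $R_0,c_1>0$ with the following property. For every $L>0$ and $R_1\ge R_0$ there is $M_1$ such that, if
\[
M\ge M_1\quad\text{and}\quad R_0M\le\Rey\le R_1M,
\]
then the linearized system has a nonzero solution $e^{\gamma t+ikx}v(y,z)$ with $k\in(2\pi/L)\mathbb Z$ and
\[
\Re\gamma\ge c_1\Rey^{1/2}M^{3/2}.
\]
\end{theorem}

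Let $\Rey_E$ be the energy threshold, the largest $\Rey$ for which $-\Rey\int v_x\,v\cdot\nabla U\le\mathcal D(v)$ for all $v$. Let $\Rey_{\rm lin}$ be the infimum of those $\Rey$ for which the linearized system has an exponentially growing mode. The linearized energy identity gives $\Rey_E\le\Rey_{\rm lin}$, so the two theorems determine the order of both.

\begin{corollary}
For every $L>0$ and all sufficiently large $M$,
\[
c_0M\le\Rey_E\le\Rey_{\rm lin}\le R_0M.
\]
\end{corollary}

\begin{remark}
By the linearization principle \cite[Theorem 5.1.3]{He}, the laminar flow in Theorem \ref{thm:inst} is also nonlinearly unstable, in the class of strong solutions. The Reynolds number at which it first loses global asymptotic stability is thus of order $M$, with no correction by a power or a logarithm.
\end{remark}

\begin{remark}
We do not identify the best constants, nor do we treat $\Rey\to\infty$ at fixed $M$. The results concern the fully developed flow. They do not describe a turbulent stream entering a magnet of finite length, which is the situation modelled in \cite{Mo}.
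\end{remark}

\begin{remark}
The viscous and Joule dissipations together control half a derivative along the field. Li, Xu and Yang \cite{LXY} use this effect, with weights and Hardy's inequality, for the Prandtl--Shercliff model. Lemma \ref{lem:joule} is an estimate of this type for the three-dimensional system. The Hartmann layer is absorbed by a Hardy-type bound, as in \cite{DDG}.
\end{remark}

\begin{remark}
To prove Theorem \ref{thm:inst} we do not construct an eigenfunction. We show that, if there were none, a certain phase-space integral would continue analytically through a point where it is singular. Sj\"ostrand \cite{Sj} obtained resonances from analytic singularities in a trace formula in a related way. The singular point is a critical value of the local dispersion relation, as the formal criterion of \cite{CHR} predicts. For the local problem we prescribe the wall vorticity, use Rayleigh's multiplier, and add an Airy layer, as in \cite{GMM,CWZ}. The limiting dispersion relation is the classical lower-branch relation \cite{DR}. The additional work is to make this analysis uniform in the spanwise wave number and in the inclination of the field.
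\end{remark}

Theorem \ref{thm:stab} is proved in Section \ref{sec:stab} and Theorem \ref{thm:inst} in Section \ref{sec:inst}. The required facts on the Airy function are in Appendix \ref{sec:airy}. The letter $C$ stands for constants independent of $M$. They are absolute in Section \ref{sec:stab}, and their dependence on other parameters is stated in Section \ref{sec:inst}.

\section{Proof of Theorem \ref{thm:stab}}\label{sec:stab}

We bound $\nabla U$ pointwise and then show that the dissipation controls the resulting weight.

\subsection{Estimates on the laminar flow}

\begin{proposition}\label{prop:laminar}
For $M\ge125$ we have $0\le U\le2$, $\norm{\nabla U}^2_{L^2(D)}\le CM$, and
\begin{equation}\label{gradU}
|\nabla U|\le\frac C{H_*}+\frac{CM}{(1+Mr)^2}.
\end{equation}
The same bounds hold for $V$, and $|\nabla V|\le C/H_*$ where $z\ge0$.
\end{proposition}

\begin{proof}
It suffices to treat $V$. Put $\mathcal L=\Delta+M\partial_z$. For $P_i=(y_i,z_i)\in\partial D$, the affine function $\ell_i(P)=1-P_i\cdot P$ is nonnegative on $D$ and satisfies $\mathcal L\ell_i=-Mz_i$. By the maximum principle,
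\begin{equation}\label{affine}
0\le V\le\ell_0/z_0\quad\text{whenever }z_0>0.
\end{equation}
In particular $V\le2$, and $\norm{\nabla V}^2=M\int V\le CM$. Below we write $s=\max(-z,0)$.

\emph{Step 1 (The gradient on the wall).} We claim that
\begin{equation}\label{wall}
|\nabla V|\le C\big(Ms^2+1/H_*\big)\quad\text{on }\partial D.
\end{equation}
Let $P_0\in\partial D$. If $z_0\ge\frac52M^{-1/3}$, then \eqref{affine} gives $|\nabla V(P_0)|\le1/z_0\le C/H_*$. Otherwise choose $P_1\in\partial D$ with $z_1=\max(-z_0,5M^{-1/3})$ and $y_0y_1\ge0$. Then $z_1/2\le|P_0-P_1|\le3z_1$, and
\[
\ell_0+\ell_1\ge2-|P_0+P_1|\ge\tfrac14|P_0-P_1|^2\ge z_1^2/16\quad\text{in }D.
\]
Set $B_0=z_1^{-1}\ell_1(1-e^{-2Mz_1\ell_0})\ge0$. Using $z_0\ge-z_1$, we compute
\[
\mathcal LB_0\le-M+M(5-2Mz_1\ell_1)e^{-2Mz_1\ell_0}.
\]
Recall that $Mz_1^3\ge125$. Where $\ell_1\ge z_1^2/32$, the bracket is negative. Elsewhere $\ell_0\ge z_1^2/32$, and the exponential is less than $1/10$. Hence $\mathcal LB_0\le-M/2$ and $V\le2B_0$. Both sides vanish at $P_0$, so
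\[
|\nabla V(P_0)|\le4M\ell_1(P_0)\le18Mz_1^2.
\]
If $z_1\ne-z_0$, then $Mz_1^2=25M^{1/3}\le C/H_*(P_0)$. This proves \eqref{wall}.

\emph{Step 2 (A supersolution).} Let $B_1=2/H_*-z/H_*^2$. Since $|z|\le H_*\le\sqrt2$ and $MH_*^3\ge64$,
\begin{equation}\label{B1}
\frac1{H_*}\le B_1\le\frac3{H_*},\qquad \mathcal LB_1\le-\frac M{H_*^2}+\frac{22}{H_*^5}\le-\frac M{2H_*^2}.
\end{equation}
Next let $q=1-y^2-z^2$, $Z=Msq/8$ and $B_2=Ms^2e^{-Z}$. The function $B_2$ is $C^{1,1}$ and vanishes for $z\ge0$. For $z<0$ we have $\mathcal L=\Delta-M\partial_s$ and
\[
\partial_sZ=\tfrac M8(q-2s^2),\qquad\Delta Z=-Ms,\qquad|\nabla Z|^2\le\tfrac{M^2}{64}(q^2+4s^2).
\]
Therefore
\begin{align*}
M^{-1}e^{Z}\mathcal LB_2&=2-\big(4s\,\partial_sZ+s^2\Delta Z+2Ms\big)+s^2\big(|\nabla Z|^2+M\partial_sZ\big)\\
&\le2+\tfrac3{16}M^2s^2(q-s^2),
\end{align*}
because the first bracket is nonnegative. The last term is positive only where $q>s^2$. There $H^2=q+s^2\le2q$, and
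\[
M^3s^2qe^{-Z}=\frac{64M}qZ^2e^{-Z}=8M^2sZe^{-Z}\le C\min\Big(\frac M{H^2},M^2H\Big)\le\frac{CM}{H_*^2}.
\]
Thus $\mathcal LB_2\le CM/H_*^2$ almost everywhere. By \eqref{B1}, $\mathcal L(CB_1+B_2)\le0$ for a suitable $C$.

\emph{Step 3.} Every directional derivative of $V$ is annihilated by $\mathcal L$. By \eqref{wall} and the maximum principle, $|\nabla V|\le C(B_1+B_2)$ in $D$. Finally $B_2\le M$, and $B_2=64Z^2e^{-Z}/(Mq^2)\le C/(Mr^2)$.
\end{proof}

\subsection{A weighted estimate for the dissipation}

We use Hardy's inequality on the convex set $D$, namely $\norm{v/r}\le2\norm{\nabla v}$ for $v\in H^1_0(\Omega)$.

\begin{lemma}\label{lem:joule}
Every divergence-free $v\in H^1_0(\Omega)$ satisfies
\[
\int_\Omega\frac{|v|^2}H\le6\norm{J(v)}\norm{\nabla v}\le\frac3M\mathcal D(v).
\]
\end{lemma}

\begin{proof}
By density we may take $v$ smooth and compactly supported. Since $J(v)$ differs from $v\times e_z$ by a gradient, $\curl J(v)=\partial_zv$. The multiplier $f=z/H$ satisfies
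\[
\partial_zf=1/H,\qquad|f|\le1,\qquad|\nabla f|\le1/H^2\le1/r.
\]
Hence
\begin{align*}
\int\frac{|v|^2}H&=-2\int fv\cdot\partial_zv=-2\int\curl(fv)\cdot J(v)\\
&\le2\big(\norm{\curl v}+\norm{v/r}\big)\norm{J(v)}.
\end{align*}
We conclude by $\norm{\curl v}=\norm{\nabla v}$ and Hardy's inequality.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{thm:stab}]
By \eqref{gradU}, Lemma \ref{lem:joule} and Hardy's inequality,
\[
\int|\nabla U||v|^2\le C\int\frac{|v|^2}H+\frac CM\int\frac{|v|^2}{r^2}\le\frac CM\mathcal D(v).
\]
This gives \eqref{production} for small $c_0$. Lemma \ref{lem:joule} also gives $\mathcal D(v)\ge\frac M3\norm v^2$. Thus \eqref{energy} implies
\[
\norm{v(t)}^2+\frac M3\int_s^t\norm v^2\le\norm{v(s)}^2
\]
for $s=0$ and almost every $s$, and all $t\ge s$. The stated decay follows.
\end{proof}

\section{Proof of Theorem \ref{thm:inst}}\label{sec:inst}

We express the eigenvalues as zeros of a determinant. Proposition \ref{prop:szego} gives the limit of this determinant in terms of local problems along the wall, and Proposition \ref{prop:local} locates the relevant local eigenvalues. The theorem is deduced from them in Subsection \ref{sub:end}.

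\subsection{Preliminaries: the determinant and the local problems}

Put $h=1/M$, $R=\Rey/M$, $D_h=h^{-1}D$ and $U_h(X)=U(hX)$. For $\alpha>0$ write
\[
\rho=\alpha R,\qquad\nabla_\alpha=(i\alpha,\nabla_X),\qquad\Delta_\alpha=\Delta_X-\alpha^2.
\]
The field $e^{M^2\lambda t+i\alpha Mx}v(My,Mz)$ solves the linearized system if and only if
\begin{equation}\label{eig}
\left\{
\begin{aligned}
&(\lambda+i\rho W)v+R(v\cdot\nabla W)e_x+\nabla_\alpha p-\Delta_\alpha v=J\times e_z,\\
&J=v\times e_z-\nabla_\alpha\Phi,\qquad\nabla_\alpha\cdot v=\nabla_\alpha\cdot J=0\quad\text{in }\mathcal O,\\
&v|_{\partial\mathcal O}=0,\qquad J\cdot n|_{\partial\mathcal O}=0,
\end{aligned}
\right.
\end{equation}
with $(\mathcal O,W)=(D_h,U_h)$. Except in Subsections \ref{sub:OS} and \ref{sub:local}, constants may depend on $\alpha$ and $R$, locally uniformly.

At $P_\theta=(\sin\theta,\cos\theta)\in\partial D$ take the inward normal $n=-P_\theta$ and the tangent $n^\perp=(\cos\theta,-\sin\theta)$. Define coordinates $(S,Y)$ by $X=h^{-1}P_\theta+Sn^\perp+Yn$. In these coordinates $D_h$ increases to $\mathbb H=\{Y>0\}$ as $h\to0$. Set
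\[
c=|\cos\theta|,\qquad U_\theta(Y)=c\,(1-e^{-cY}).
\]
We always disregard the two angles at which $c=0$.

\begin{lemma}\label{lem:layer}
For each $\theta$, $U_h\to U_\theta$ in $C^1_{\rm loc}(\mathbb H)$ as $h\to0$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:laminar}, $V$ is uniformly Lipschitz near each point of $D$ and of the open upper half of $\partial D$. Any limit satisfies $\partial_zV=-1$ and vanishes on that half circle. So $V\to H-z$ locally uniformly in $D$.

Let $V_h(X)=V(hX)$. If $\cos\theta>0$, then $V_h\to0$ in $C^1_{\rm loc}(\mathbb H)$, since $\nabla V$ is bounded near $P_\theta$. Let $\cos\theta<0$. The $V_h$ are uniformly Lipschitz and satisfy $\Delta V_h+e_z\cdot\nabla V_h=-h$. A subsequence converges in $C^1_{\rm loc}(\mathbb H)$ to a bounded solution of $\Delta V_\infty+e_z\cdot\nabla V_\infty=0$ that vanishes at $Y=0$.

Integrate the bound \eqref{gradU} for $V$ along $n$, from distance $hY$ to a small fixed distance. Let $h$ tend to zero, and then that distance. Since $H-z=2c$ at $P_\theta$, we get $|V_\infty-2c|\le C/(1+Y)$. The maximum principle for bounded solutions in the strips $\{0<Y<N\}$, with $N\to\infty$, gives $V_\infty=2c(1-e^{-cY})$. The lemma follows from \eqref{laminar}.
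\end{proof}

Now let $(\mathcal O,W)$ be either $(D_h,U_h)$ or $(\mathbb H,U_\theta)$, and let $\mathcal V=\{v\in H^1_0(\mathcal O;\mathbb C^3):\nabla_\alpha\cdot v=0\}$. For $\Re\lambda>0$ consider the form
\begin{multline*}
\mathfrak a(v,\Phi;w,\Psi)=\int_{\mathcal O}(\lambda+i\rho W)v\cdot\bar w+\nabla_\alpha v:\overline{\nabla_\alpha w}\\
+(v\times e_z-\nabla_\alpha\Phi)\cdot\overline{(w\times e_z-\nabla_\alpha\Psi)}.
\end{multline*}
Since $\alpha>0$, for all $v,\Phi\in H^1(\mathcal O)$ we have
\begin{equation}\label{coercive}
\Re\,\mathfrak a(v,\Phi;v,\Phi)\ge\Re\lambda\,\norm v^2+C^{-1}\big(\norm v_{H^1}^2+\norm\Phi_{H^1}^2\big).
\end{equation}
Given $f\in H^{-1}(\mathbb R^2)$, let $(v,\Phi)\in\mathcal V\times H^1(\mathcal O)$ solve $\mathfrak a(v,\Phi;w,\Psi)=\langle f,w\rangle$ for all $(w,\Psi)$ in the same space. Let $G(\lambda)f$ be $v$ extended by zero. Then $G$ is holomorphic in $\lambda$, and $\norm{\jap\nabla G\jap\nabla}\le C$.

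Define the Birman--Schwinger operator on $L^2(\mathbb R^2;\mathbb C^3)$ by
\[
T(\lambda)=g\,G(\lambda)\,g\sigma,\qquad g=|\nabla W|^{1/2}\mathbf 1_{\mathcal O},\qquad\sigma v=R\,\frac{v\cdot\nabla W}{|\nabla W|}\,e_x,
\]
with $\sigma=0$ where $g=0$. Problem \eqref{eig} reads $v=-Gg\sigma gv$. It has a nonzero solution exactly when $1+T(\lambda)$ is not injective. Write $T_h$ and $T_\theta$ for the two cases. Proposition \ref{prop:laminar}, \eqref{coercive} and \eqref{KSS} give
\begin{equation}\label{HS}
\norm{T_h}+\norm{T_\theta}\le\frac C{\Re\lambda},\qquad\norm{T_h}_{S_2}^2\le C\int_{D_h}|\nabla U_h|^2\le\frac Ch.
\end{equation}

The Fourier transform in $S$ decomposes $G_\theta$ and $T_\theta$ into operators $G_{\theta,\beta}$ and $T_{\theta,\beta}$ in the variable $Y$, obtained by replacing $\partial_S$ with $i\beta$. The one-dimensional case of \eqref{KSS} gives
\begin{equation}\label{fibre}
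\norm{T_{\theta,\beta}(\lambda)}_{S_2}^2\le C\norm{U_\theta'}^2\jap\beta^{-3}\le Cc^3\jap\beta^{-3}.
\end{equation}
We set
\[
d(\lambda;\theta,\beta)=\dett\big(1+T_{\theta,\beta}(\lambda)\big).
\]
This function is holomorphic in $\lambda$ and jointly continuous. Indeed, the divergence condition determines $v_x$, so each fibre of $\mathcal V$ is parametrized by $(v\cdot n^\perp,v\cdot n)\in H^1_0\times H^2_0$. On this fixed space the form depends continuously on the parameters.

\begin{proposition}\label{prop:szego}
Let $h\to0$ along a sequence, and form $T_h$ with parameters $\alpha_h\to\alpha>0$ and $R_h\to R$. If $\Re\lambda$ is sufficiently large, then
\[
h\log\dett\big(1+T_h(\lambda)\big)\longrightarrow F(\lambda):=\frac1{2\pi}\int_0^{2\pi}\!\!\int_{\mathbb R}\log d(\lambda;\theta,\beta)\,d\beta\,d\theta,
\]
where the logarithms are given by the series in \eqref{det}.
\end{proposition}

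\begin{proposition}\label{prop:local}
There are $a_*,R_0,c_1>0$ such that, for $R\ge R_0$ and $\alpha=a_*^{3/4}R^{-1/4}$, there is $\lambda_*$ with $\Re\lambda_*\ge4c_1R^{1/2}$ and the following properties.
\begin{enumerate}
\item[(i)] For $s\ge0$, $d(\lambda_*+s;\theta,\beta)$ vanishes only when $s=\beta=0$ and $\theta\in\pi\mathbb Z$.
\item[(ii)] Near $(\lambda_*,0,0)$, the zero set of $d$ is a graph $\lambda=\Lambda(\theta,\beta)$, with
\[
C^{-1}(\theta^2+\beta^2)\le\Re(\lambda_*-\Lambda)\le|\lambda_*-\Lambda|\le C(\theta^2+\beta^2).
\]
The zero set is $\pi$-periodic in $\theta$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:szego}: limit of the determinant}

Fix $\lambda$ such that the operator norms in \eqref{HS} are at most $1/2$. Constants here may depend on $\lambda$. Since $h|\Tr T_h^n|\le C2^{-n}$, and likewise for the fibres by \eqref{fibre}, it suffices to prove that
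\begin{equation}\label{traces}
h\Tr T_h^n\longrightarrow\frac1{2\pi}\iint\Tr T_{\theta,\beta}^n\,d\beta\,d\theta\qquad\text{for each }n\ge2.
\end{equation}

\emph{Step 1 (Exponential localization).} Let $\psi$ be real, smooth and bounded on $\mathbb R^2$, with $|\nabla\psi|+|\nabla^2\psi|\le\eps_0$. In the equation defining $v=Gf$ take
\[
w=e^{2\psi}v+\frac i\alpha\,(v\cdot\nabla e^{2\psi})\,e_x\in\mathcal V,\qquad\Psi=e^{2\psi}\Phi.
\]
Then $\mathfrak a(v,\Phi;w,\Psi)$ differs from $\mathfrak a(e^\psi v,e^\psi\Phi;e^\psi v,e^\psi\Phi)$ by at most
\[
C\eps_0\big(\norm{e^\psi v}_{H^1}^2+\norm{e^\psi\Phi}_{H^1}^2\big).
\]
For small $\eps_0$, \eqref{coercive} gives $\norm{e^\psi Gf}_{H^1}\le C\norm{e^\psi f}_{H^{-1}}$. For unit squares $Q,Q'$, take for $\psi$ a small multiple of a smoothed and truncated distance to $Q'$. Since $g$ is uniformly bounded, \eqref{KSS} yields
\begin{equation}\label{blocks}
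\norm{\mathbf 1_QT\mathbf 1_{Q'}}_{S_2}\le Ce^{-\dist(Q,Q')/C},\qquad T=T_h\text{ or }T_\theta.
\end{equation}

\emph{Step 2 (Local convergence).} Fix $\theta$ and use the coordinates $(S,Y)$. For fixed $f$, the solutions $(v_h,\Phi_h)$ are bounded in $H^1(D_h)$. Any local weak limit belongs to $\mathcal V(\mathbb H)\times H^1(\mathbb H)$.

We test with the restriction of any $\Psi\in H^1(\mathbb H)$, and with any $w\in\mathcal V(\mathbb H)$ compactly supported in $\mathbb H$, after multiplying $w_x$ by $\alpha/\alpha_h$. Such $w$ are dense: translate into $\mathbb H$, cut off, and correct $w_x$ as in Step 1. By Lemma \ref{lem:layer}, the limit solves the problem on $\mathbb H$. Hence $\jap\nabla G_h\jap\nabla\to\jap\nabla G_\theta\jap\nabla$ in the weak operator topology.

By Lemma \ref{lem:layer}, bounded convergence and \eqref{KSS}, the factors $\mathbf 1_Qg_h\jap\nabla^{-1}$ and $\jap\nabla^{-1}g_h\sigma_h\mathbf 1_{Q'}$ converge in $S_4$. A bounded, weakly convergent sequence placed between two such factors converges in $S_2$, as one sees by finite-rank approximation. Therefore
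\begin{equation}\label{blockconv}
\mathbf 1_QT_h\mathbf 1_{Q'}\to\mathbf 1_QT_\theta\mathbf 1_{Q'}\quad\text{in }S_2.
\end{equation}

\emph{Step 3 (Traces).} A subscript $N$ will mean that $g$ is replaced by zero at distance more than $N$ from $\partial\mathcal O$. Both \eqref{blocks} and \eqref{blockconv} remain true. By \eqref{gradU} and $\int_DH^{-2}<\infty$,
\[
h\int_{\dist(X,\partial D_h)>N}|\nabla U_h|^2\le C(N^{-3}+h).
\]
With \eqref{KSS} and \eqref{HS}, this gives
\begin{equation}\label{trunc}
h\,\big|\Tr T_h^n-\Tr T_{h,N}^n\big|\le C_n(N^{-3}+h)^{1/4}.
\end{equation}

Let $\chi_{h,\theta}$ be the indicator of the sector between the angles $\theta$ and $\theta+h$. Since $\int_0^{2\pi}\chi_{h,\theta}\,d\theta=h$,
\[
h\Tr T_{h,N}^n=\int_0^{2\pi}\Tr\big(\chi_{h,\theta}T_{h,N}^n\chi_{h,\theta}\big)\,d\theta.
\]
In the coordinates $(S,Y)$, $\chi_{h,\theta}$ tends almost everywhere to the indicator $\chi$ of $\{0<S<1\}$. Insert a partition into unit squares between the factors of $T_{h,N}^n$. The first square ranges over a bounded set, so \eqref{blocks} dominates the resulting series uniformly in $h$ and $\theta$. Each term converges by \eqref{blockconv}. The integrand is therefore bounded and tends to
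\[
\Tr\big(\chi T_{\theta,N}^n\chi\big)=\frac1{2\pi}\int_{\mathbb R}\Tr T_{\theta,\beta,N}^n\,d\beta.
\]
The last identity is Plancherel's theorem for the kernels of the Hilbert--Schmidt operators $\chi T_{\theta,N}$ and $T_{\theta,N}^{n-1}\chi$. Letting $N\to\infty$, with \eqref{trunc} and \eqref{fibre}, proves \eqref{traces}.\qed

\subsection{The Orr--Sommerfeld equation with an oblique field}\label{sub:OS}

Let $U_0=1-e^{-Y}$, which is $U_\theta$ at $\theta=0$. On $\mathbb R_+$ we consider
\begin{equation}\label{OS}
\left\{
\begin{aligned}
&(\zeta+iU_0)\omega+ie^{-Y}\phi-\nu(\omega''-\kappa^2\omega)+\nu(\partial_Y+i\tau)^2\phi=0,\\
&\omega=\phi''-\kappa^2\phi,\qquad\phi\in H^4(\mathbb R_+),\qquad\phi(0)=0.
\end{aligned}
\right.
\end{equation}
A nonzero solution with $\phi'(0)=0$ is called an \emph{eigenfunction}.

\begin{lemma}\label{lem:reduce}
We have $d(\lambda;\theta,\beta)=0$ if and only if \eqref{OS} has an eigenfunction for
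\begin{equation}\label{param}
\zeta=\frac\lambda{c\rho},\qquad\nu=\frac c\rho,\qquad\kappa=\frac{\sqrt{\alpha^2+\beta^2}}c,\qquad\tau=\frac{\beta\tan\theta}c.
\end{equation}
\end{lemma}

\begin{proof}
In the fibre, $\Delta=\partial_Y^2-\alpha^2-\beta^2$ and $e_z\cdot\nabla=-(\cos\theta\,\partial_Y+i\beta\sin\theta)$. Since $v$ and $J$ are divergence-free, $\curl\curl(J\times e_z)=(e_z\cdot\nabla)^2v$. Suppose that $v=G_{\theta,\beta}(fe_x)$. The normal component of $\curl\curl$ of its equation is $\mathcal S(v\cdot n)=-i\alpha f'$, where
\[
\mathcal S\phi=(\lambda+i\rho U_\theta)\Delta\phi+i\rho U_\theta'\phi'-\Delta^2\phi+(e_z\cdot\nabla)^2\phi.
\]
The operator $\mathcal S$ is injective on $H^2_0$, because $-\Re\int\bar\phi\,\mathcal S\phi\ge\norm{\Delta\phi}^2$.

Now $d=0$ means that $v=-G_{\theta,\beta}(RU_\theta'(v\cdot n)e_x)$ for some $v\ne0$. Then $\phi=v\cdot n\in H^2_0$ is nonzero and solves $\mathcal S\phi=i\rho(U_\theta'\phi)'$. Conversely, given such a $\phi$, the field $v=-G_{\theta,\beta}(RU_\theta'\phi\,e_x)$ has $v\cdot n=\phi$ by injectivity, and so $d=0$. Taking $cY$ as the new variable and dividing by $c^3\rho$ turns the equation for $\phi$ into \eqref{OS}.
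\end{proof}

We allow complex parameters in \eqref{OS}, so as to control derivatives later. Put
\[
\delta=|\nu/\zeta|^{1/2},\qquad\Gamma=1+|\tau/\kappa|^2,\qquad\eta=\Gamma\delta^2\big(1+|\zeta|^{-1}\big),
\]
and
\[
\norm\phi_\kappa=\norm{\phi'}+|\kappa|\norm\phi,\qquad\norm f_w=\norm{e^{Y/2}f}.
\]
For $|\arg\kappa|\le\pi/8$, let $\phi[f]\in H^1_0$ solve $\phi''-\kappa^2\phi=f$. The energy estimate, Hardy's inequality and the explicit Green function give
\begin{equation}\label{green}
\begin{aligned}
&\norm{\phi[f]}_\kappa\le C\min\big(|\kappa|^{-1}\norm f,\norm{Yf}\big),\\
&|\phi[f](Y)|\le\int_0^\infty s\,e^{-\Re\kappa|Y-s|}|f(s)|\,ds.
\end{aligned}
\end{equation}
Fix $\vartheta\in(0,1)$. In the next two lemmas, $C$ depends only on $\vartheta$.

\begin{lemma}\label{lem:navier}
There is $\eta_0=\eta_0(\vartheta)>0$ with the following property. Assume $\nu,\kappa\ne0$ and
\begin{equation}\label{adm}
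\begin{gathered}
\Re\zeta\ge\vartheta|\zeta|,\qquad|\zeta|^3\ge|\nu|,\qquad|\nu\kappa^3|\le1,\qquad\vartheta|\kappa\zeta|\le1,\\
|\arg\nu|,\ |\arg\kappa|\le\pi/8,\qquad|\Im\kappa|\le\eta_0|\zeta|,\qquad\eta\le\eta_0.
\end{gathered}
\end{equation}
Then \eqref{OS} has a unique solution with $\omega(0)=1$. The number
\[
m=-\phi'(0)=\int_0^\infty e^{-\kappa Y}\omega\,dY
\]
is holomorphic in the parameters and satisfies $|m|\le C\delta$. It vanishes exactly when \eqref{OS} has an eigenfunction.
\end{lemma}

\begin{proof}
Let $\mathcal P=\zeta+\nu+iU_0-\nu(\partial_Y^2-\kappa^2)$, which is coercive on $H^1_0$. Split $\omega=\omega_0+\omega_1+\omega_2$, where
\begin{equation}\label{split}
\begin{aligned}
&\mathcal P\omega_0=0,&&\omega_0(0)=1,\\
&\mathcal P\omega_1=-ie^{-Y}\phi,&&\omega_1(0)=0,\\
&\mathcal P\omega_2=-\nu\big((\kappa^2-\tau^2)\phi+2i\tau\phi'\big),\qquad&&\omega_2(0)=0.
\end{aligned}
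\end{equation}
Put $\phi_j=\phi[\omega_j]$ and $m_j=\int e^{-\kappa Y}\omega_j$.

\emph{Step 1 (Estimate on $\omega_0$).} In the variable $t=Y/\delta$,
\begin{equation}\label{inner}
\frac{\mathcal P}{|\zeta|}=p+\frac{iU_0(\delta t)}{|\zeta|}-\frac\nu{|\nu|}\partial_t^2,\qquad p=\frac{\zeta+\nu+\nu\kappa^2}{|\zeta|}.
\end{equation}
By \eqref{adm}, $\Re p\ge\vartheta$, $|p|\le3$ and $0\le U_0(\delta t)/|\zeta|\le t\delta/|\zeta|\le t$. Subtract from $\omega_0$ a fixed cutoff function of $t$, and perform the energy estimate with a small exponential weight. This bounds $e^{t/C}\omega_0(\delta t)$ in $H^1$. With \eqref{green} we get
\begin{equation}\label{om0}
|\omega_0|\le Ce^{-Y/(C\delta)},\qquad\norm{\phi_0}_{L^\infty}\le C\delta^2,\qquad\norm{\phi_0}_\kappa\le C\delta^{3/2}.
\end{equation}

\emph{Step 2 (Estimate on $\omega_2$).} Coercivity and \eqref{green} give
\begin{equation}\label{om2}
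\norm{\omega_2}\le C\Gamma\delta^2|\kappa|\norm\phi_\kappa,\qquad\norm{\phi_2}_\kappa\le C\Gamma\delta^2\norm\phi_\kappa.
\end{equation}
Since $|\kappa|^{1/2}\le C(1+|\zeta|^{-1})$, we also have $|m_2|\le C\eta\norm\phi_\kappa$.

\emph{Step 3 (Estimate on $\omega_1$).} Since $|\nu|\le\eta_0|\zeta|$, an energy estimate with truncated weights shows that $e^{Y/2}\omega_1\in H^1$. Multiply
\begin{equation}\label{eq1}
\mathcal P\omega_1+ie^{-Y}\phi_1=-ie^{-Y}(\phi_0+\phi_2)
\end{equation}
by $e^Y\bar\omega_1$, integrate, and take the real part. Using $\int\phi_1\bar\omega_1=-\norm{\phi_1'}^2-\bar\kappa^2\norm{\phi_1}^2$, we obtain
\[
(\Re\zeta-C|\nu|)\norm{\omega_1}_w^2-|\Im(\kappa^2)|\norm{\phi_1}^2\le\norm{e^{-Y/2}(\phi_0+\phi_2)}\,\norm{\omega_1}_w.
\]
By \eqref{green}, $|\kappa|\norm{\phi_1}^2\le C\norm{\omega_1}_w^2$. For small $\eta_0$ the left side is thus at least $\frac\vartheta2|\zeta|\norm{\omega_1}_w^2$. Now \eqref{om0}, \eqref{om2} and $|\phi_2|\le Y^{1/2}\norm{\phi_2'}$ give
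\[
\norm{\phi_1}_\kappa\le C\norm{\omega_1}_w\le C\delta^2/|\zeta|+C\eta\norm\phi_\kappa.
\]

\emph{Step 4.} Add the three bounds and use $\delta\le\min(1,|\zeta|)$. For small $\eta_0$ this yields
\begin{equation}\label{final}
\begin{gathered}
\norm\phi_\kappa\le C\delta,\qquad|m_1|+\norm{\omega_1}_w\le C\delta\big(\delta/|\zeta|+\eta\big),\\
\norm{\phi_2}_\kappa\le C\eta\delta|\zeta|,\qquad|m_2|\le C\eta\delta.
\end{gathered}
\end{equation}
In particular $|m|\le C\delta$. If $\omega(0)=0$, then $\omega_0=0$ and the same estimates force $\phi=0$. This proves uniqueness and the last assertion of the lemma.

For existence, regard \eqref{split} as the equation $\phi=\phi_0+\phi_1+\phi_2$ in $H^1_0$. The map $\phi\mapsto\phi_1$ is compact and $\phi\mapsto\phi_2$ has small norm, so the Fredholm alternative applies. Finally, $m$ is holomorphic because it is obtained by inverting a holomorphic family of invertible operators.
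\end{proof}

The limit of $m$ is expressed through
\[
\mathcal A_\mu(t)=\frac{\mathrm{Ai}\big(e^{-i\pi/3}(\mu+it)\big)}{\mathrm{Ai}(e^{-i\pi/3}\mu)},\qquad I_j(\mu)=\int_0^\infty t^j\mathcal A_\mu(t)\,dt,
\]
and
\[
E(\mu,a)=I_0(\mu)+\frac{iI_1(\mu)}{\mu+ia}.
\]
Here $\mathcal A_\mu$ is the decaying solution of $\mathcal A''=(\mu+it)\mathcal A$ with $\mathcal A(0)=1$. Let $K\ge2$ be the absolute constant of Lemma \ref{lem:airy}.

\begin{lemma}\label{lem:limit}
Consider a sequence of parameters with $\nu,\kappa>0$ and $\tau$ real. Write $\nu=\eps^3$, $\zeta=\eps\mu$ and $\kappa=\eps a$. Assume that $\Re\mu\ge\vartheta|\mu|$, $|\mu|\ge K$ and $\eta\to0$.
\begin{enumerate}
\item[(i)] If $(\mu,a)$ has a finite limit $(\mu_\infty,a_\infty)$, then $m/\eps\to E(\mu_\infty,a_\infty)$.
\item[(ii)] If \eqref{OS} has an eigenfunction for every term of the sequence, then $(\mu,a)$ is bounded.
\end{enumerate}
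\end{lemma}

\begin{proof}
Note that $\delta=\eps|\mu|^{-1/2}$, $\delta/|\zeta|=|\mu|^{-3/2}$ and $\eta\ge\eps/|\mu|^2$. In particular $\eps\to0$ if $\mu$ is bounded, so \eqref{adm} eventually holds in case (i). In case (ii), multiply \eqref{OS} by $-\bar\phi$, where $\phi$ is the eigenfunction. The real part gives
\[
(\Re\zeta+\nu\kappa^2)\big(\norm{\phi'}^2+\kappa^2\norm\phi^2\big)\le\norm{\phi'}\norm\phi.
\]
Hence $\kappa\Re\zeta+\nu\kappa^3\le1/2$, and \eqref{adm} eventually holds in this case too. From now on $\phi$ is the solution in Lemma \ref{lem:navier}, and we pass to subsequences freely. For (ii), we show that $m/\delta$ has a nonzero limit whenever $|\mu|+a\to\infty$.

\emph{Step 1 ($|\mu|\to\infty$).} By \eqref{final}, $m_1+m_2=o(\delta)$. Also $\kappa\delta\le|\mu|^{-1/2}\to0$. In \eqref{inner} we have $p\to p_\infty$ with $|p_\infty|=1$ and $\Re p_\infty>0$, and the term containing $U_0$ tends to zero locally. Thus $\omega_0(\delta t)\to e^{-\sqrt{p_\infty}\,t}$. By \eqref{om0}, $m/\delta\to p_\infty^{-1/2}\ne0$.

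\emph{Step 2 ($\mu\to\mu_\infty$).} Now $\eps\to0$, and $\delta$ and $|\zeta|$ are comparable to $\eps$. Let $\kappa\eps\to k\in[0,1]$. By \eqref{inner} and \eqref{om0}, $\omega_0(\eps t)\to\mathcal A_{\mu_\infty+k^2}(t)$. Hence, by Lemma \ref{lem:airy}(i),
\[
m_0/\eps\to\int_0^\infty e^{-kt}\mathcal A_{\mu_\infty+k^2}(t)\,dt\ne0.
\]
Since $m_2=o(\eps)$, it remains to find the limit of $m_1/\eps$. If $\kappa\to\infty$, then $|m_1|\le\kappa^{-1/2}\norm{\omega_1}=o(\eps)$.

Suppose that $\kappa\to\kappa_\infty<\infty$, so that $k=0$. By \eqref{final}, $\phi_1/\eps$ converges locally uniformly to some $f$ with $f(0)=0$. Moreover $\omega_1/\eps\to f''-\kappa_\infty^2f$ weakly for the norm $\norm\cdot_w$. Passing to the limit in \eqref{eq1} gives $U_0(f''-\kappa_\infty^2f)=U_0''f$. The function $\xi=f/U_0$ is bounded near $0$ and satisfies
\[
(U_0^2\xi')'=\kappa_\infty^2U_0^2\xi,\qquad U_0^2\xi'=U_0f'-U_0'f\to0\quad\text{as }Y\to0.
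\]
If $\kappa_\infty>0$, then $f\in H^2$, and multiplication by $\bar\xi$ shows that $f=0$. Again $m_1=o(\eps)$. If $\kappa_\infty=0$, then $f=AU_0$ for a constant $A$, and
\[
m_1/\eps\to\int_0^\infty AU_0''=-A.
\]

\emph{Step 3 (The constant $A$).} Let $\kappa\to0$. Multiply \eqref{eq1} by $e^{-\kappa Y}$ and integrate by parts:
\begin{equation}\label{pressure}
(\zeta+\nu)m_1-2i\kappa\int e^{-(1+\kappa)Y}\phi_1+\nu\omega_1'(0)=-i\int e^{-(1+\kappa)Y}(\phi_0+\phi_2).
\end{equation}
Green's identity, \eqref{om0} and $|\phi|\le C\eps Y^{1/2}$ give
\[
\nu\omega_1'(0)=\int\omega_0\,\mathcal P\omega_1=-i\int e^{-Y}\phi\,\omega_0=O(\eps^{5/2}).
\]
By \eqref{final}, the contribution of $\phi_2$ is $o(\eps^2)$. The Green function defining $\phi[\cdot]$ equals $-e^{-\kappa Y}\sinh(\kappa s)/\kappa$ for $s<Y$. Hence $\phi_0(Y)/\eps^2\to-I_1(\mu_\infty)$ boundedly, for each $Y>0$. Finally,
\[
\frac2\eps\int e^{-(1+\kappa)Y}\phi_1\to2A\int e^{-Y}U_0=A.
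\]
After division by $\eps^2$, \eqref{pressure} becomes
\[
\mu_\infty A+ia\,\big(A+o(1)\big)=-iI_1(\mu_\infty)+o(1).
\]
If $a\to\infty$, then $A=0$, and this finishes (ii). If $a\to a_\infty$, then $A=-iI_1/(\mu_\infty+ia_\infty)$ and $m/\eps\to I_0-A$, which is (i).
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}: the local eigenvalues}\label{sub:local}

Let $a_*$ and $\mu_0(a)$ be given by Lemma \ref{lem:airy}(ii), and put $\mu_*=\mu_0(a_*)$. With $\alpha=a_*^{3/4}R^{-1/4}$, set $\eps=\rho^{-1/3}$. Then
\[
\alpha=\eps a_*,\qquad\eps^{-2}=(a_*R)^{1/2},
\]
so large $R$ means small $\eps$. Write $\lambda=\eps^{-2}\hat\lambda$, $\beta=\eps b$ and $a_b=(a_*^2+b^2)^{1/2}$. The parameters \eqref{param} become
\begin{equation}\label{param2}
\zeta=\eps\hat\lambda/c,\qquad\nu=\eps^3c,\qquad\kappa=\eps a_b/c,\qquad\tau=\eps b\tan\theta/c.
\end{equation}
They are $\pi$-periodic in $\theta$. We fix $\vartheta=\Re\mu_*/(2|\mu_*|)$.

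\emph{Step 1 (Proof of (ii)).} Consider $\eps^{-1}m$ at $(\zeta,\nu,\kappa,\tau)=(\eps\mu,\eps^3q,\eps a,\eps t)$, as a function of $(\mu,q,a,t)$ in a small fixed polydisc around $(\mu_*,1,a_*,0)$. For small $\eps$ it is holomorphic and uniformly bounded, by Lemma \ref{lem:navier}. For real $q,a,t$, Lemma \ref{lem:limit}(i) shows that it tends to
\[
q^{1/3}E(q^{-1/3}\mu,q^{-1/3}a).
\]
By Vitali's theorem the convergence is locally uniform in the polydisc. The limit has the simple zero $\mu=q^{1/3}\mu_0(q^{-1/3}a)$. On a smaller fixed polydisc, the zero set of $m$ is therefore a holomorphic graph $\mu=\mu_\eps(q,a,t)$, and $\mu_\eps$ converges to this zero with all derivatives.

By Lemma \ref{lem:reduce} and \eqref{param2}, there is a fixed neighborhood $\mathcal N$ of $(\hat\lambda,\theta,b)=(\mu_*,0,0)$ in which the zeros of $d$ are given by
\[
\hat\lambda=\hat\Lambda_\eps(\theta,b):=c\,\mu_\eps\big(c,\ a_b/c,\ b\tan\theta/c\big).
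\]
As $\eps\to0$, $\hat\Lambda_\eps$ converges in $C^2$ to
\[
\hat\Lambda_0(\theta,b)=c^{4/3}\mu_0\big(c^{-4/3}a_b\big).
\]
At $(c,b)=(1,0)$ we have
\[
\partial_c\hat\Lambda_0=\tfrac43\big(\mu_*-a_*\mu_0'(a_*)\big),\qquad\partial_{b^2}\hat\Lambda_0=\mu_0'(a_*)/(2a_*).
\]
Since $\Re\mu_0>0>\Re\mu_0'$, the Hessian of $\Re\hat\Lambda_0$ in $(\theta,b)$ is negative definite at the origin. The function $\hat\Lambda_\eps$ is even under $(\theta,b)\mapsto(-\theta,-b)$, so its gradient vanishes there. After shrinking $\mathcal N$, Taylor's formula gives (ii) for all small $\eps$, with
\[
\lambda_*=\eps^{-2}\hat\Lambda_\eps(0,0).
\]
Also $\Re\lambda_*\ge\frac12(a_*R)^{1/2}\Re\mu_*$, which determines $c_1$.

\emph{Step 2 (Proof of (i)).} Suppose that (i) fails along a sequence $\eps\to0$, at points $(s,\theta,\beta)$ with $|\theta|<\pi/2$. Then $\hat\lambda=\hat\Lambda_\eps(0,0)+\hat s$, where $\hat s=\eps^2s\ge0$. For the parameters \eqref{param2}, the quantities in Lemma \ref{lem:limit} are
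\[
\mu=\frac\zeta{\nu^{1/3}}=c^{-4/3}\hat\lambda,\qquad a=\frac\kappa{\nu^{1/3}}=c^{-4/3}a_b.
\]
For small $\eps$ we have $\Re\mu\ge\vartheta|\mu|$ and $|\mu|\ge|\Im\hat\lambda|\ge K$. Since $\Gamma\le c^{-2}$,
\[
\eta\le\eps^2|\hat\lambda|^{-1}+\eps|\hat\lambda|^{-2}\to0,
\]
however small $c$ may be. By Lemma \ref{lem:limit}(ii), $\hat s$ and $b$ are bounded and $c$ is bounded below. Along a subsequence they converge, and Lemmas \ref{lem:limit}(i) and \ref{lem:airy}(ii) show that the limits satisfy
\[
\mu_*+\hat s=c^{4/3}\mu_0\big(c^{-4/3}a_b\big).
\]
The function $\Re\mu_0$ is positive and strictly decreasing on $[a_*,\infty)$. Taking real parts therefore forces $\hat s=0$, $c=1$ and $b=0$ in the limit. Thus our points eventually lie in $\mathcal N$. There (ii) gives $s=\theta=\beta=0$, a contradiction.\qed

\subsection{Completing the proof of Theorem \ref{thm:inst}}\label{sub:end}

Take $R_0$ and $c_1$ from Proposition \ref{prop:local}. If the theorem fails for some $L$ and $R_1$, it fails along a sequence $h=1/M\to0$ with $R_h\to R\in[R_0,R_1]$. Let $\alpha$ and $\lambda_*$ correspond to $R$. Choose $\alpha_h\in(2\pi h/L)\mathbb Z$ with $\alpha_h\to\alpha$. For small $h$, the function $\dett(1+T_h(\lambda))$ then has no zero in the half-plane
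\[
\Pi=\{\Re\lambda>\tfrac12\Re\lambda_*\}.
\]

\emph{Step 1 ($F$ extends to $\Pi$).} The function $F_h=h\log\dett(1+T_h)$, defined by its series for large $\Re\lambda$, extends holomorphically to $\Pi$. By \eqref{det} and \eqref{HS}, $\Re F_h\le C$ on $\Pi$. By Proposition \ref{prop:szego}, $F_h\to F$ for large $\Re\lambda$. The Borel--Carath\'eodory inequality shows that $F_h$ is locally bounded in $\Pi$, and Vitali's theorem gives a holomorphic extension of $F$ to $\Pi$. In particular $F'$ is bounded near $\lambda_*$.

\emph{Step 2 (A formula for $F'$).} By \eqref{fibre}, there is a compact set $\mathcal K$ of pairs $(\theta,\beta)$ with $c>0$, outside which $\norm{T_{\theta,\beta}}_{S_2}\le1/2$ for all $\Re\lambda>0$. By \eqref{det} and Cauchy's estimate,
\[
|\partial_\lambda d/d|\le C\jap\beta^{-3}\qquad\text{for }\lambda\in\Pi,\ (\theta,\beta)\notin\mathcal K.
\]
On $\mathcal K$ we use continuity and Proposition \ref{prop:local}(i). It follows that $\iint\partial_\lambda d/d$ is holomorphic near the open ray $\lambda_*+(0,\infty)$. It equals $2\pi F'$ far out on the ray, and hence
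\begin{equation}\label{Fprime}
2\pi F'(\lambda_*+s)=\iint\frac{\partial_\lambda d}d(\lambda_*+s;\theta,\beta)\,d\beta\,d\theta\qquad\text{for all }s>0.
\end{equation}

\emph{Step 3 (The singularity).} Let $s\downarrow0$. By Proposition \ref{prop:local}(i), the part of the integral outside small neighborhoods of $(0,0)$ and $(\pi,0)$ stays bounded.

For $(\theta,\beta)$ near $(0,0)$, the only zero of $d$ in a small disc around $\lambda_*$ is $\Lambda(\theta,\beta)$. By Rouch\'e's theorem its multiplicity $l\ge1$ is constant. The function $\partial_\lambda d/d-l/(\lambda-\Lambda)$ is holomorphic in the disc and uniformly bounded on its boundary, hence uniformly bounded inside. By Proposition \ref{prop:local}(ii),
\[
\Re\frac l{\lambda_*+s-\Lambda(\theta,\beta)}\ge\frac1{C(s+\theta^2+\beta^2)}.
\]
The same holds near $(\pi,0)$, with $\theta-\pi$ in place of $\theta$. Now \eqref{Fprime} gives
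\[
\Re F'(\lambda_*+s)\ge C^{-1}\log(1/s)-C.
\]
This contradicts Step 1 and proves Theorem \ref{thm:inst}.\qed

\appendix

\section{Estimates on the Airy function}\label{sec:airy}

Let $A_1(\xi)=\int_\xi^{+\infty}\mathrm{Ai}$ and $A_2(\xi)=\int_\xi^{+\infty}A_1$, and put $A_0=\mathrm{Ai}$. We use the classical expansions \cite[Appendix]{DR}
\begin{equation}\label{airy}
A_j(\xi)=\frac{1}{2\sqrt\pi}\,\xi^{-\frac14-\frac j2}\,e^{-\frac23\xi^{3/2}}\big(1+O(|\xi|^{-3/2})\big),\qquad j=0,1,2,
\end{equation}
valid as $|\xi|\to\infty$, uniformly for $|\arg\xi|\le14\pi/15$.

\begin{lemma}\label{lem:airy}
There are constants $K\ge2$ and $a_*>0$ such that $\mathcal A_\mu$ is well defined on $\Sigma=\{\Re\mu>0,\ |\mu|\ge K\}$ and the following hold.
\begin{enumerate}
\item[(i)] $\int_0^\infty e^{-kt}\mathcal A_\mu(t)\,dt\ne0$ for $\mu\in\Sigma$ and $0\le k\le1$.
\item[(ii)] For $a\ge a_*/2$, the function $E(\cdot,a)$ has exactly one zero $\mu_0(a)$ in $\Sigma$. This zero is simple, depends analytically on $a$, and satisfies
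\[
\Re\mu_0(a)>0,\qquad\Re\mu_0'(a)<0,\qquad|\Im\mu_0(a)|\ge2K.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With $\xi=e^{-i\pi/3}\mu$ we have $I_0=e^{-i\pi/6}A_1(\xi)/A_0(\xi)$ and $I_1=e^{-i\pi/3}A_2(\xi)/A_0(\xi)$. For large $\mu$ with $|\arg\mu|\le3\pi/5$, \eqref{airy} gives
\begin{equation}\label{I01}
\begin{aligned}
I_0(\mu)&=\mu^{-1/2}\big(1+O(|\mu|^{-3/2})\big),\\
\mathcal R(\mu):=I_1/I_0&=\mu^{-1/2}\big(1+O(|\mu|^{-3/2})\big).
\end{aligned}
\end{equation}

(i) For $\mu\in\Sigma$ and $t\ge0$, the argument of $e^{-i\pi/3}(\mu+it)$ lies in $[-5\pi/6,\pi/6]$. Moreover
\[
\Re\int_0^t(\mu+is)^{1/2}\,ds\ge\frac1{\sqrt2}\int_0^t|\mu+is|^{1/2}\,ds\ge\frac{|\mu|^{1/2}t}C.
\]
Thus \eqref{airy} gives $|\mathcal A_\mu(t)|\le C\jap t^{1/4}e^{-|\mu|^{1/2}t/C}$. The integral in (i) therefore differs from $I_0(\mu)$ by at most $\int t|\mathcal A_\mu|\le C/|\mu|$. By \eqref{I01} it is nonzero if $K$ is large.

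(ii) The equation $E=0$ reads $\mu=-ia-i\mathcal R(\mu)$. For large $K$, any solution in $\Sigma$ satisfies $|\mu+ia|\le1$. For large $a$, Cauchy's estimate and \eqref{I01} give $\mathcal R'(\mu)=-\frac12\mu^{-3/2}+O(a^{-3})$ on that disc. The contraction principle yields a unique solution there. It is simple and analytic in $a$, and
\begin{align*}
\mu_0(a)&=-ia+e^{-i\pi/4}a^{-1/2}+O(a^{-2}),\\
\mu_0'(a)&=\frac{-i}{1+i\mathcal R'(\mu_0)}=-i-\tfrac12e^{-i\pi/4}a^{-3/2}+O(a^{-3}).
\end{align*}
The assertions follow for large $a_*$.
\end{proof}

\end{document}
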